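\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\rr}{\mathfrak r}
\DeclareMathOperator{\cp}{cap}

\begin{document}

\title[Trees and congruences]
{Trees and congruences for the dynamical\\ Lehmer problem in quadratic mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the quadratic mean form of the dynamical Lehmer conjecture for all monic
postcritically finite polynomials of prime power degree with algebraic integer coefficients.
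The root mean square of the escape rates of the conjugates of a wandering algebraic integer
of degree $D$ is at least $c/D$, where $c$ is explicit and depends only on the degree of the
polynomial and on the ground field. The order $1/D$ is optimal.

The proof rests on a capacity inequality for pairs of rational functions with integral
$p$-th roots, valid for arbitrary continua. As an application we obtain the dynamical
Schinzel--Zassenhaus conjecture for these polynomials, with no assumption of hyperbolicity.
\end{abstract}

\maketitle

{\small\noindent
{\it Key words\/}: Lehmer problem; Schinzel--Zassenhaus conjecture; canonical height;
postcritically finite polynomials; Chebotarev continuum.

\smallskip\noindent
{\it 2020 Mathematics Subject Classification\/}: 37P30 (11G50, 11R06, 30C85, 37F10)
\par}

{\small\tableofcontents\par}

\section{Introduction}

In \cite{Di} Dimitrov proved the conjecture of Schinzel and Zassenhaus: if a nonzero
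algebraic integer with conjugates $z_1,\dots,z_D$ is not a root of unity, then
\begin{equation}\label{SZ}
\max_i\log|z_i|\ge\frac{\log2}{4D}.
\end{equation}
He observed that a congruence modulo $4$ makes the expansion at infinity of
\[
\Big(\prod_{i=1}^D(1-z_i^2/x)(1-z_i^4/x)\Big)^{1/2}
\]
integral. If \eqref{SZ} fails, this function is holomorphic outside a set of capacity less
than $1$, and P\'olya's theorem forces it to be rational. Lehmer's problem asks for a bound
of the same order for the mean of the numbers $\log^+|z_i|$. Dobrowolski's bound \cite{Do}
misses that order by a power of $\log D$.

Both questions have dynamical versions. Let $K$ be a number field with ring of integers
$\OO$, let $f\in\OO[x]$ be monic of degree $d\ge2$, and let $f^{\circ k}$ be its $k$-th iterate.
For an embedding $\sigma\colon K\to\C$ the escape rate is
\[
G_\sigma(z)=\lim_{k\to\infty}d^{-k}\log^+|\sigma(f)^{\circ k}(z)|.
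\]
For an algebraic integer $\alpha$ and $1\le q<\infty$ put
\begin{equation}\label{hq}
h_q(\alpha)=\Big(\frac1{[K(\alpha):\Q]}\sum_{\tau\colon K(\alpha)\to\C}
G_{\tau|_K}(\tau\alpha)^q\Big)^{1/q},
\end{equation}
and let $h_\infty(\alpha)$ be the largest of the numbers $G_{\tau|_K}(\tau\alpha)$.
The height $h_q$ is nondecreasing in $q$, and $h_1$ is the canonical height of Call and
Silverman \cite{CS}. Assume that $\alpha$ is {\it wandering}, that is, has an infinite orbit
under $f$. One expects that
\begin{equation}\label{Lq}
h_q(\alpha)\ge\frac cD,\qquad D=[K(\alpha):K],
\end{equation}
with $c>0$ independent of $\alpha$. For $q=1$ this is the dynamical Lehmer conjecture
\cite[Conjecture 3.25]{Si}. For $q=\infty$ it is the dynamical Schinzel--Zassenhaus
conjecture, see \cite{HS1} and \cite[Conjecture 1.2]{Ha}. In the classical case $f=x^2$
the intermediate values of $q$ were considered by Fili and Miner \cite{FM}, who formulated
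an $L^q$ Lehmer conjecture for every $q$.

Habegger and Schmidt proved \eqref{Lq} with $q=\infty$ for certain postcritically finite
polynomials $x^p+b$ in \cite{HS1}. In \cite{HS2} they used Hubbard trees to treat a wider class,
which includes the centered hyperbolic postcritically finite polynomials of prime power degree
with integral coefficients. Cangini \cite{Ca} obtained a relative version for $x^2-1$, and
Hao \cite{Ha} treated a class of Lubin--Tate polynomials with connected Julia sets.
These bounds of order $1/D$ concern the largest escape rate.
For $q=1$ Mello \cite{Me} obtained a bound of Dobrowolski type for polynomials lifting a
Frobenius map. It applies to every $h_q$, but does not reach the order $1/D$.

\smallskip
In this paper we prove \eqref{Lq} for $q=2$. Let $f$ be postcritically finite and let $d$ be
a power of a prime $p$. We show in Theorem \ref{thm main} that every wandering algebraic
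integer satisfies
\begin{equation}\label{main intro}
h_2(\alpha)\ge\frac1{3ep^2d^{\,m+2}}\cdot\frac1D.
\end{equation}
Here $e$ is the largest ramification index of $K$ over $p$, and for $m$ one can take $p$ times
the least common multiple of the residue degrees of $K$ over $p$. The case $q=\infty$ follows
for all these polynomials, hyperbolic or not. In Theorem \ref{thm conn} we extend the
estimate to other lifts of Frobenius with connected Julia sets, under a condition on
$\alpha$ which holds, for example, when $p\nmid D$.

We keep the outline of \cite{Di,HS1}: a congruence, the extraction of a root, and a rationality
criterion. The difference lies in the capacity estimate. In \cite{Di,HS1,HS2,Ha} one
constructs a tree of capacity less than $1$ through all the branch points, and the construction
depends on the geometry of $f$. We use two functions at once, take the tree of least capacity
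through their branch points, and delete the edges across which a product of their powers is
single-valued. For one of $p+1$ such products this gains an amount of order $1/D$, whatever
the Julia set is. On the other hand, attaching a point $z$ to a connected filled Julia set
costs at most $G_\sigma(z)^2/4$. Comparing the gain with the cost gives the quadratic mean.

The two capacity estimates are proved in Section \ref{sec trees} and are combined in
Section \ref{sec roots} into an inequality which does not involve dynamics.
In Section \ref{sec cong} we prove the required congruences, and in Section \ref{sec main}
we deduce \eqref{main intro}. In Section \ref{sec final} we discuss the cases which we do
not settle, among them $1\le q<2$.

\section{On trees}\label{sec trees}

A {\it continuum} is a compact connected subset of $\C$ with more than one point.
We denote by $\cp E$ the logarithmic capacity of a compact set $E$. For a continuum $E$ we
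denote by $G_E$ the Green function, with pole at infinity, of the unbounded component of
$\C\setminus E$, extended by zero to $\C$. See \cite{Ra} for these notions.

\subsection{Chebotarev's continuum}

The following classical theorem is due to Lavrentiev and Gr\"otzsch,
see \cite[Chapter IV]{Go} and \cite{OP,St}.

\begin{thm}\label{thm Cheb}
Let $Z\subset\C$ be a set of $N\ge2$ points. Among the continua containing $Z$ there is a
continuum $T$ of least capacity with the following properties.
\begin{enumerate}
\item[(i)] The set $T$ is a finite tree whose open edges are analytic arcs. The points of $Z$
are vertices, and every other vertex has degree at least $3$.
\item[(ii)] Let $\psi$ be a conformal map of $\{|w|>1\}$ onto $\C\setminus T$ with
$\psi(\infty)=\infty$, extended continuously to the unit circle. Then the two sides of any
subarc of an edge correspond under $\psi$ to two arcs of the circle of equal length.
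\end{enumerate}
\end{thm}

We call $T$ the {\it Chebotarev tree} of $Z$. By (i) it has at most $N-2$ vertices outside
$Z$, hence at most $2N-3$ edges. Its equilibrium measure $\omega$ is the image under $\psi$ of
normalized arc length. It has no atoms, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\sum_\gamma\omega(\gamma)^2\ge\frac1{2N},
\end{equation}
where $\gamma$ runs over the edges of $T$.

\subsection{Attaching points}

\begin{lem}\label{lem add}
Let $E$ be a continuum and $Z\subset\C$ a finite set. There is a continuum $E'\supset E\cup Z$
such that
\[
\log\cp E'\le\log\cp E+\frac14\sum_{z\in Z}G_E(z)^2 .
\]
\end{lem}

\begin{proof}
The Green function decreases when the continuum grows. Hence the points can be attached one
at a time, and it is enough to consider $Z=\{z\}$. Adding to $E$ the bounded components of its
complement changes neither $\cp E$ nor $G_E$, so we assume that $\C\setminus E$ is connected.
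If $G_E(z)=0$, then $z\in E$ and we take $E'=E$.

Let $g=G_E(z)>0$ and $R=\exp g$. Choose a conformal map $\psi$ of $\{|w|>1\}$ onto
$\C\setminus E$ with $\psi(\infty)=\infty$ and $\psi(R)=z$. Put $E'=E\cup\psi((1,R])$.
The complement of $E'$ in the Riemann sphere is a simply connected domain, so $E'$ is a
continuum. The function $w+1/w$ maps $\{|w|>1\}\setminus(1,R]$ conformally onto the complement
of the segment $[-2,R+1/R]$. Therefore
\begin{equation}\label{cosh}
\frac{\cp E'}{\cp E}=\frac{2+R+1/R}4=\cosh^2(g/2)\le\exp(g^2/4).
\end{equation}
The lemma is proved.
\end{proof}

\subsection{Deleting edges}

\begin{lem}\label{lem del}
Let $T$ be a Chebotarev tree with equilibrium measure $\omega$. Let $\Gamma$ be a set of open
edges of $T$, and let $S$ be the compact set obtained from $T$ by deleting these edges. Then
\[
\log\cp S\le\log\cp T-\frac12\sum_{\gamma\in\Gamma}\omega(\gamma)^2 .
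\]
\end{lem}

\begin{proof}
We may assume that $\Gamma$ is nonempty and $\cp S>0$.

First we surround each edge $\gamma$ by a conformal disc. Put $\rho_\gamma=\pi\omega(\gamma)/2$.
By Theorem \ref{thm Cheb}(ii), the two sides of $\gamma$ correspond to two open arcs of the
unit circle of length $2\rho_\gamma$. Let $\exp(i\theta_\pm)$ be their midpoints.
The two sides are traversed in opposite directions, so the same property, applied to
subarcs, gives
\[
\psi(\exp(i\theta_++it))=\psi(\exp(i\theta_--it))\qquad\text{for }-\rho_\gamma<t<\rho_\gamma.
\]
On the disc $|\zeta|<\rho_\gamma$ define
\[
\Psi_\gamma(\zeta)=
\begin{cases}
\psi(\exp(i\theta_++\zeta)),&\operatorname{Re}\zeta\ge0,\\
\psi(\exp(i\theta_--\zeta)),&\operatorname{Re}\zeta\le0.
\end{cases}
\]
This function is continuous, and is holomorphic off the vertical diameter. Hence it is
holomorphic. In the $w$-plane each half-disc lies in the sector over its own arc, and the arcs
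belonging to different sides of edges are disjoint. It follows that the maps $\Psi_\gamma$
are injective and have disjoint images, and that the image of $\Psi_\gamma$ meets $T$ exactly
in $\gamma$. In the parameter $\zeta=it$ the measure $\omega$ on $\gamma$ equals $dt/\pi$.

Fix $0<\lambda<1$. Define a function $\phi$ on $\C$ by
\[
\phi(\Psi_\gamma(\zeta))=\max(\lambda\rho_\gamma-|\zeta|,\,0)\qquad\text{for }\gamma\in\Gamma,
\]
and by zero outside these discs. It is Lipschitz, has compact support, and vanishes on $S$.
Put $A=\lambda^2\sum_{\gamma\in\Gamma}\rho_\gamma^2$. By conformal invariance of the Dirichlet
integral,
\begin{equation}\label{test}
\int\phi\,d\omega=\frac A\pi,\qquad \int_\C|\nabla\phi|^2=\pi A .
\end{equation}

For a signed measure $\nu$ write $U^\nu(z)=-\int\log|z-w|\,d\nu(w)$ and
$I(\nu)=\int U^\nu d\nu$. Let $\mu$ be the equilibrium measure of $S$, and take $\nu=\omega-\mu$.
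Since $T$ is a continuum, $U^\omega=I(\omega)$ at every point of $T$. Thus
\[
I(\nu)=I(\mu)-I(\omega)=\log\cp T-\log\cp S .
\]
The measure $\nu$ has compact support, finite energy and total mass zero. For such measures
\[
I(\nu)=\frac1{2\pi}\int_\C|\nabla U^\nu|^2,\qquad
\int\phi\,d\nu=\frac1{2\pi}\int_\C\nabla\phi\cdot\nabla U^\nu,
\]
see \cite[Chapter I]{La}. As $\int\phi\,d\mu=0$, formulas \eqref{test} and the Cauchy--Schwarz
inequality give $(A/\pi)^2\le I(\nu)\,A/2$. Hence
\[
I(\nu)\ge\frac{2A}{\pi^2}=\frac{\lambda^2}2\sum_{\gamma\in\Gamma}\omega(\gamma)^2 .
\]
It remains to let $\lambda\to1$.
\end{proof}

\section{Integral roots of rational functions}\label{sec roots}

In the rest of the paper $p$ is a prime. The prime $2$ is allowed.

\subsection{Rationality criterion}

We use the following case of the P\'olya--Bertrandias theorem.

\begin{thm}[{\cite[Th\'eor\`eme 5.4.6]{Am}}]\label{thm PB}
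Let $y\in\OO[[1/x]]$. Assume that for each $\sigma\colon K\to\C$ the series $\sigma(y)$ converges
near infinity and continues holomorphically to $\C\setminus S_\sigma$, where $S_\sigma$ is a
compact set with connected complement. If $\prod_\sigma\cp S_\sigma<1$, then $y\in K(x)$.
\end{thm}

\subsection{Pairs of functions}

We identify a function $u\in K(x)$ such that $u(\infty)=1$ with its expansion in
$1+x^{-1}K[[1/x]]$. Then $\log u$ and $u^t=\exp(t\log u)$, $t\in\Q$, are formal series
in $1/x$.

\begin{defn}\label{def pair}
Functions $u_1,u_2\in K(x)$ with $u_1(\infty)=u_2(\infty)=1$ form a \emph{$p$-pair} if
\begin{enumerate}
\item[(i)] $u_1^{1/p}$ and $u_2^{1/p}$ belong to $\OO[[1/x]]$;
\item[(ii)] for $i,j\in\Z$, the product $u_1^iu_2^j$ is a $p$-th power in $K(x)$ only if
$p$ divides $i$ and $j$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm pair}
Let $u_1,u_2$ be a $p$-pair. For $\sigma\colon K\to\C$ let $Z_\sigma$ be the set of all zeros and
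poles of $\sigma(u_1)$ and $\sigma(u_2)$, and let $N$ be the common cardinality of these sets.
Then for any continua $E_\sigma$ we have
\begin{equation}\label{pair}
\frac1{[K:\Q]}\sum_\sigma\Big(4\log\cp E_\sigma+\sum_{z\in Z_\sigma}G_{E_\sigma}(z)^2\Big)
\ge\frac1{(p+1)N}.
\end{equation}
\end{thm}

\begin{proof}
The function $u_1$ is not constant, so $N\ge2$. Let $T_\sigma$ be the Chebotarev tree of
$Z_\sigma$ and $\omega_\sigma$ its equilibrium measure. Consider the set of $p+1$ functions
\[
\mathcal U=\{u_2\}\cup\{u_1u_2^j\mid 0\le j\le p-1\}.
\]
For each $u\in\mathcal U$ the series $u^{1/p}$ has coefficients in $\OO$ and is not rational.

Define the {\it weight} of a subset of $T_\sigma$ with respect to $u$ as the sum of the orders
of $\sigma(u)$ at its points. The whole tree has weight zero, since $u(\infty)=1$.
Deleting an open edge $\gamma$ splits the tree into two parts of opposite weights. We say that
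$\gamma$ is {\it removable} for $u$ if these weights are divisible by $p$.
The weight of a fixed part with respect to $u_1^iu_2^j$ is a linear form in $(i,j)$, and the
exponents occurring in $\mathcal U$ represent all points of $\mathbb P^1(\F_p)$. Hence
\emph{every edge is removable for at least one $u\in\mathcal U$}.

Let $S_{\sigma,u}$ be obtained from $T_\sigma$ by deleting all edges removable for $u$.
This set contains $Z_\sigma$. Its complement is connected, because it contains the connected
set $\C\setminus T_\sigma$ as a dense subset. Each component of $S_{\sigma,u}$ is obtained from
$T_\sigma$ by cutting off disjoint branches along removable edges, so its weight is divisible
by $p$. The winding number of a closed curve in $\C\setminus S_{\sigma,u}$ is constant on each
component of $S_{\sigma,u}$. Therefore the integral of $d\log\sigma(u)$ over any such curve lies in
$2\pi ip\,\Z$, and $\sigma(u)^{1/p}$ continues holomorphically to $\C\setminus S_{\sigma,u}$.
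Theorem \ref{thm PB} gives
\begin{equation}\label{nonneg}
\sum_\sigma\log\cp S_{\sigma,u}\ge0\qquad\text{for every }u\in\mathcal U.
\end{equation}

We sum \eqref{nonneg} over $u$ and apply Lemma \ref{lem del}. Every edge is deleted at least
once, so by \eqref{CS}
\[
(p+1)\sum_\sigma\log\cp T_\sigma\ge\frac12\sum_\sigma\sum_\gamma\omega_\sigma(\gamma)^2
\ge\frac{[K:\Q]}{4N}.
\]
By the minimality of $T_\sigma$ and Lemma \ref{lem add},
\[
\log\cp T_\sigma\le\log\cp E_\sigma+\frac14\sum_{z\in Z_\sigma}G_{E_\sigma}(z)^2 .
\]
The last two inequalities give \eqref{pair}.
\end{proof}

\begin{rem}
One function would not suffice. The square root of $(x-2)/(x+2)$ lies in $\Z[[1/x]]$ and is
not rational, while its branch points lie on the segment $[-2,2]$ of capacity $1$.
Disconnected systems of cuts of small capacity are familiar from Stahl's theory of extremal
domains \cite{St}.
\end{rem}

\section{Congruences along an orbit}\label{sec cong}

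\subsection{Polynomials of Frobenius shape}

Let $\rr$ be the product of the prime ideals of $\OO$ over $p$, and let $e$ be the largest of
their ramification indices. Put
\[
\kappa=\lfloor\log_pe\rfloor .
\]
Normalize the valuations at these primes by $v_{\mathfrak p}(p)=1$. For a polynomial or series
$F$ over $K$, denote by $v(F)$ the infimum of $v_{\mathfrak p}(b)$ over all coefficients $b$
of $F$ and all $\mathfrak p\mid p$. The name in the next definition is taken from \cite{Me}.

\begin{defn}
A monic polynomial $f\in\OO[x]$ has \emph{Frobenius shape} at $p$ if its degree is $d=p^a$,
$a\ge1$, and $f\equiv x^d+f(0)\pmod\rr$.
\end{defn}

In this section $f$ has Frobenius shape. Then $v(f')\ge1/e$. We fix an integer $m\ge1$ such that
\begin{equation}\label{m}
f^{\circ m}\equiv x^{d^m}\pmod\rr,\qquad b^{d^m}\equiv b\pmod\rr\quad\text{for all }b\in\OO.
\end{equation}

\begin{lem}\label{lem m}
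Let $m_0$ be the least common multiple of the residue degrees of $K$ over $p$. Then $m=pm_0$
satisfies \eqref{m}.
\end{lem}

\begin{proof}
The second congruence holds for every multiple of $m_0$. Modulo $\rr$ we have
$f^{\circ m_0}\equiv x^{d^{m_0}}+b$ for some $b\in\OO$. By induction
$f^{\circ nm_0}\equiv x^{d^{nm_0}}+nb$. Take $n=p$.
\end{proof}

\subsection{Direct images of logarithms}

Let $u=\prod_z(x-z)^{n_z}\in K(x)$, where $\sum_zn_z=0$. Define
\[
f_*u=\prod_z(x-f(z))^{n_z}\in K(x).
\]
For a formal Laurent series $F$ in $1/t$, let $[t^{-1}]F$ be its coefficient of $t^{-1}$.

\begin{lem}\label{lem push}
We have
\begin{equation}\label{push}
\log f_*u=\sum_{n\ge1}x^{-n}\,[t^{-1}]\big(f(t)^{n-1}f'(t)\log u(t)\big).
\end{equation}
In particular, $v(\log f_*u)\ge v(f')+v(\log u)$.
\end{lem}

\begin{proof}
The logarithm is expressed through the ghost components $\sum_zn_zz^n$ of $u$ by
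\[
\log u=-\sum_{n\ge1}\frac{x^{-n}}n\sum_zn_zz^n .
\]
Hence $-\sum_zn_zH(z)=[t^{-1}]\big(H'(t)\log u(t)\big)$ for $H=t^n$, $n\ge0$, and by linearity
for every polynomial $H$. For $H=f^n/n$ the left-hand side is the coefficient of $x^{-n}$ in
$\log f_*u$.
\end{proof}

\subsection{Polynomials $P_k(x)$}

Let $\alpha$ be an algebraic integer with conjugates $z_1,\dots,z_D$ over $K$. For $k\ge0$ put
\[
P_k(x)=\prod_{i=1}^D\big(x-f^{\circ k}(z_i)\big)\in\OO[x],\qquad
w_k=\frac{P_{k+m}}{P_k}\in1+x^{-1}\OO[[1/x]] .
\]

\begin{lem}\label{lem first}
We have $P_m\equiv P_0\pmod\rr$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_D$ be the elementary symmetric polynomials in $X_1,\dots,X_D$. By the first
congruence in \eqref{m}, the symmetric polynomial
\[
e_j\big(f^{\circ m}(X_1),\dots,f^{\circ m}(X_D)\big)-e_j(X_1,\dots,X_D)^{d^m}
\]
has coefficients in $\rr$. It is therefore a polynomial in $e_1,\dots,e_D$ with coefficients
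in $\rr$. Substitute $X_i=z_i$ and use the second congruence in \eqref{m}.
\end{proof}

\begin{thm}\label{thm root}
For $k\ge0$ we have
\begin{equation}\label{vlog}
v(\log w_k)\ge k\,v(f')-\kappa .
\end{equation}
If $s\ge0$ is an integer and $k\,v(f')-s\ge\kappa+2$, then $w_k^{1/p^{s+1}}\in\OO[[1/x]]$.
\end{thm}

\begin{proof}
By Lemma \ref{lem first} we have $v(w_0-1)\ge1/e$. Hence $v(\log w_0)$ is at least the infimum
of $n/e-v_p(n)$ over $n\ge1$. If $v_p(n)\le\kappa$, this number is at least $-\kappa$.
If $v_p(n)=\kappa+i$ with $i\ge1$, then $n/e>p^{i-1}\ge i$, and the same bound holds.
This proves \eqref{vlog} for $k=0$. The general case follows from Lemma \ref{lem push},
since $w_{k+1}=f_*w_k$.

Under the assumption on $s$ we can write $w_k^{1/p^{s+1}}=\exp(pF)$ with
$F\in x^{-1}K[[1/x]]$ and $v(F)\ge0$. As $p^n/n!\in\Z_p$, this series is integral at the primes
over $p$. At the other primes it is integral by the binomial expansion, because
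$\binom tn\in\Z[1/p]$ for $t\in\Z[1/p]$.
\end{proof}

\begin{rem}
Congruences between the polynomials $P_k$ are the arithmetic input of \cite{Di,HS1,HS2}.
Roots of high $p$-power order, and the comparison of that order with the drop of the degree
along the orbit, appear in \cite[Corollary 2.2 and Proposition 2.11]{Ha}. We use this comparison
below. The role of \eqref{push} is to give the rate $v(f')$ per step over an arbitrary field $K$.
\end{rem}

\section{Heights in quadratic mean}\label{sec main}

\subsection{Basic estimate}

Let $f\in\OO[x]$ be monic of degree $d\ge2$. The filled Julia set $E_\sigma$ of $\sigma(f)$ has
capacity $1$, and its Green function is $G_\sigma$, see \cite[Section 6.5]{Ra}. It is connected
if and only if all critical points of $\sigma(f)$ have bounded orbits \cite[Theorem 9.5]{Mi}.
The identity $G_\sigma\circ\sigma(f)=d\,G_\sigma$ implies
\begin{equation}\label{scale}
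h_q(f(\alpha))=d\,h_q(\alpha).
\end{equation}

For a wandering algebraic integer $\alpha$ put $\alpha_k=f^{\circ k}(\alpha)$. Let $Q_k$ be the
minimal polynomial of $\alpha_k$ over $K$ and $D_k$ its degree. Then
\[
P_k=Q_k^{D/D_k},\qquad D_{k+1}\mid D_k,\qquad D_k/D_{k+1}\le d .
\]
The polynomials $Q_k$ are pairwise distinct. Indeed, if $\alpha_j=g(\alpha_i)$ with $i<j$ and
$g\in\operatorname{Gal}(\overline K/K)$, then $\alpha_{i+n(j-i)}=g^n(\alpha_i)$ for all $n\ge0$,
and the orbit of $\alpha$ is finite. Denote
\[
s_k=v_p(D/D_k).
\]

\begin{lem}\label{lem basic}
Assume that $f$ has Frobenius shape at $p$ and that all sets $E_\sigma$ are connected.
Let $\alpha$ be a wandering algebraic integer, and let $k$ be such that
\begin{equation}\label{cond}
j\,v(f')-s_j\ge\kappa+2\qquad\text{for }j=k,\ k+1 .
\end{equation}
Then
\[
h_2(\alpha)\ge\frac1{3p\,d^{\,k+m+1}D_k}.
\]
\end{lem}

\begin{proof}
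For $j=k,k+1$ the series
\[
w_j^{1/p^{s_j}}=Q_{j+m}^{D/(p^{s_j}D_{j+m})}\,Q_j^{-D/(p^{s_j}D_j)}
\]
is a rational function. Both exponents on the right are integers, and the second is prime
to $p$. Denote these two functions by $u_1$ and $u_2$, respectively.

By \eqref{cond} and Theorem \ref{thm root}, the series $u_1^{1/p}$ and $u_2^{1/p}$ have
coefficients in $\OO$. Suppose that $u_1^iu_2^l$ is a $p$-th power in $K(x)$. At a root of $Q_k$
the order of $u_1$ is prime to $p$ and the order of $u_2$ is zero, so $p\mid i$. At a root of
$Q_{k+1}$ the order of $u_2$ is prime to $p$, so $p\mid l$. Thus $u_1,u_2$ is a $p$-pair.

Its zeros and poles are roots of $Q_k$, $Q_{k+1}$, $Q_{k+m}$, $Q_{k+m+1}$. Hence $N\le4D_k$.
By \eqref{hq} and \eqref{scale}, for $j\ge k$ we have
\[
\frac1{[K:\Q]}\sum_\sigma\ \sum_{\sigma(Q_j)(z)=0}G_\sigma(z)^2
=D_j\,h_2(\alpha_j)^2\le D_k\,d^{2j}h_2(\alpha)^2 .
\]
Theorem \ref{thm pair}, applied to the filled Julia sets, now gives
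\[
\frac1{4(p+1)D_k}\le D_k\,d^{2k}(1+d^2)(1+d^{2m})\,h_2(\alpha)^2
\le\frac{25}{16}\,D_k\,d^{2(k+m+1)}h_2(\alpha)^2 .
\]
The lemma follows, since $\frac52\sqrt{p+1}\le3p$.
\end{proof}

\subsection{Postcritically finite polynomials}

A polynomial is {\it postcritically finite} if each of its critical points has a finite orbit.

\begin{lem}\label{lem pcf}
Let $f\in\OO[x]$ be monic and postcritically finite of degree $d=p^a$. Then $v(f')=a$,
the polynomial $f$ has Frobenius shape at $p$, and all sets $E_\sigma$ are connected.
\end{lem}

\begin{proof}
Each critical point is a root of a monic polynomial $f^{\circ j}-f^{\circ i}\in\OO[x]$ with
$j>i$, so it is an algebraic integer. Hence the monic polynomial $f'/d$ lies in $\OO[x]$, and
$v(f')=a$. If $b_j$ is the coefficient of $x^j$ in $f$ and $0<j<d$, then
$v(b_j)\ge a-v_p(j)\ge1$. Finally, every $\sigma(f)$ is postcritically finite, so its
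critical orbits are bounded.
\end{proof}

\begin{thm}\label{thm main}
Let $f\in\OO[x]$ be a monic postcritically finite polynomial of degree $d=p^a$, $a\ge1$, and let
$m$ satisfy \eqref{m}. Then every wandering algebraic integer $\alpha$ of degree $D$ over $K$
satisfies
\[
h_2(\alpha)\ge\frac cD,\qquad c=\frac1{3ep^2d^{\,m+2}}.
\]
\end{thm}

\begin{proof}
Put $\delta_j=aj-s_j$. Since $D_j/D_{j+1}$ is a positive integer not exceeding $p^a$, we have
\[
0\le\delta_{j+1}-\delta_j\le a .
\]
Moreover, $\delta_0=0$, and $\delta_j\to\infty$ because $s_j\le v_p(D)$. Let $k$ be the least
index with $\delta_k\ge\kappa+2$. Then $\delta_{k+1}\ge\kappa+2$ as well, so by Lemma \ref{lem pcf}
all assumptions of Lemma \ref{lem basic} hold. By the minimality of $k$ we have
$\delta_k\le\kappa+1+a$. Therefore
\[
d^kD_k\le p^{ak-s_k}D\le p^{\kappa+1}d\,D\le ep\,d\,D .
\]
Substituting this into Lemma \ref{lem basic} proves the theorem.
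\end{proof}

\begin{rem}
The order $1/D$ cannot be improved. Take a wandering $\beta\in\OO$ and a solution of
$f^{\circ n}(\alpha)=\beta$. Then $D\le d^n$, and $h_2(\alpha)=d^{-n}h_2(\beta)\le h_2(\beta)/D$
by \eqref{scale}. By Theorem \ref{thm main} the degrees of these points tend to infinity with $n$.
\end{rem}

\begin{cor}\label{cor main}
Under the assumptions of Theorem \ref{thm main} we have
\[
h_q(\alpha)\ge\frac cD\quad\text{for }2\le q\le\infty,
\qquad\text{and}\qquad
h_1(\alpha)\,h_\infty(\alpha)\ge\frac{c^2}{D^2}.
\]
In particular, the dynamical Schinzel--Zassenhaus conjecture holds for $f$. For any $B>0$,
the Lehmer bound $h_1(\alpha)\ge c^2/(BD)$ holds for all wandering algebraic integers with
$h_\infty(\alpha)\le B/D$.
\end{cor}

\begin{proof}
We have $h_q\ge h_2$ for $q\ge2$, and $h_2^2\le h_1h_\infty$.
\end{proof}

\subsection{Quadratic examples}

For $f=x^2-1$ and $K=\Q$ we have $e=1$ and $m=2$. Hence $h_2(\alpha)\ge1/(192D)$.

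For $f=x^2+i$ and $K=\Q(i)$ the critical point is strictly preperiodic, so $f$ is not hyperbolic.
Here $e=2$ and $m=2$. Hence $h_2(\alpha)\ge1/(384D)$.

For $f=x^2$ and $K=\Q$ we can take $m=1$. The conjugates of a nonzero algebraic integer which
is not a root of unity thus satisfy
\[
\Big(\frac1D\sum_{i=1}^D(\log^+|z_i|)^2\Big)^{1/2}\ge\frac1{96D}.
\]

\subsection{Connected Julia sets}

\begin{thm}\label{thm conn}
Let $f\in\OO[x]$ have Frobenius shape at $p$, let $m$ satisfy \eqref{m}, and assume that the
filled Julia set of $\sigma(f)$ is connected for every $\sigma$. Put $k=e(\kappa+2)$.
If $\alpha$ is a wandering algebraic integer of degree $D$ over $K$ and
$[K(\alpha):K(\alpha_{k+1})]$ is prime to $p$, then
\[
h_2(\alpha)\ge\frac1{3p\,d^{\,k+m+1}}\cdot\frac1D .
\]
In particular, this holds for all wandering algebraic integers with $p\nmid D$.
\end{thm}

\begin{proof}
We have $s_k=s_{k+1}=0$ and $v(f')\ge1/e$. Hence \eqref{cond} holds, and Lemma \ref{lem basic}
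applies with $D_k\le D$.
\end{proof}

\section{Concluding remarks}\label{sec final}

\subsection{Exponents below $2$}

We do not prove \eqref{Lq} for any $q<2$. In particular, the dynamical Lehmer conjecture itself
is not settled here. The exponent $2$ comes from formula \eqref{cosh}, in which the logarithm
of the ratio of capacities is asymptotic to $g^2/4$ as $g\to0$. A single conjugate with escape
rate much larger than $D^{-1/2}$ may therefore cost more than the gain guaranteed by
Lemma \ref{lem del} and \eqref{CS}.

\subsection{Other polynomials}

Postcritical finiteness enters Theorem \ref{thm main} only through Lemma \ref{lem pcf}.
The equality $v(f')=a$ means that the congruences improve at least as fast as the $p$-part of the
degree can drop along the orbit. If $v(f')<a$, this is no longer so, and for that reason
Theorem \ref{thm conn} has a condition on $\alpha$. For $q=\infty$ and his class of Lubin--Tate
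polynomials, Hao \cite{Ha} controls the drops of the degree by ramification theory. At the points
excluded from Theorem \ref{thm conn}, his result does not follow from ours.

If a filled Julia set is disconnected, then every continuum containing it has capacity greater
than $1$, and our application of Theorem \ref{thm pair} gives no bound for large $D$.
If $d$ is not a prime power, we have no analog of Lemma \ref{lem first}.

\begin{thebibliography}{HS2}

\bibitem[Am]{Am} Y.~Amice, {\it Les nombres $p$-adiques}, Presses Universitaires de France,
Paris, 1975.

\bibitem[CS]{CS} G.~S.~Call and J.~H.~Silverman, {\it Canonical heights on varieties with
morphisms}, Compositio Math. {\bf 89} (1993), 163--205.

\bibitem[Ca]{Ca} A.~Cangini, {\it A relative Schinzel--Zassenhaus bound for the polynomial
$T^2-1$}, arXiv:2610.28782.

\bibitem[Di]{Di} V.~Dimitrov, {\it A proof of the Schinzel--Zassenhaus conjecture on polynomials},
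arXiv:1912.12545.

\bibitem[Do]{Do} E.~Dobrowolski, {\it On a question of Lehmer and the number of irreducible
factors of a polynomial}, Acta Arith. {\bf 34} (1979), 391--401.

\bibitem[FM]{FM} P.~Fili and Z.~Miner, {\it Orthogonal decomposition of the space of algebraic
numbers and Lehmer's problem}, J. Number Theory {\bf 133} (2013), 3941--3981.

\bibitem[Go]{Go} G.~M.~Goluzin, {\it Geometric theory of functions of a complex variable},
Transl. Math. Monogr. {\bf 26}, Amer. Math. Soc., 1969.

\bibitem[HS1]{HS1} P.~Habegger and H.~Schmidt, {\it Lower bounds for the canonical height of a
unicritical polynomial and capacity}, arXiv:2111.01870.

\bibitem[HS2]{HS2} P.~Habegger and H.~Schmidt, {\it Dynamical canonical heights and finite trees},
arXiv:2608.00774.

\bibitem[Ha]{Ha} H.~Hao, {\it Dynamical Schinzel--Zassenhaus for some postcritically bounded
iterations of prime-power degree}, arXiv:2612.22361.

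\bibitem[La]{La} N.~S.~Landkof, {\it Foundations of modern potential theory}, Springer, 1972.

\bibitem[Me]{Me} J.~Mello, {\it Dobrowolski-type lower bounds for canonical heights of
polynomials of Frobenius type}, arXiv:2611.32713.

\bibitem[Mi]{Mi} J.~Milnor, {\it Dynamics in one complex variable}, 3rd ed., Princeton Univ.
Press, 2006.

\bibitem[OP]{OP} J.~Ortega-Cerd\`a and B.~Pridhnani, {\it The P\'olya--Tchebotar\"ov problem},
in: Harmonic analysis and partial differential equations, Contemp. Math. {\bf 505},
Amer. Math. Soc., 2010.

\bibitem[Ra]{Ra} T.~Ransford, {\it Potential theory in the complex plane}, Cambridge Univ.
Press, 1995.

\bibitem[Si]{Si} J.~H.~Silverman, {\it The arithmetic of dynamical systems}, Grad. Texts in Math.
{\bf 241}, Springer, 2007.

\bibitem[St]{St} H.~Stahl, {\it Sets of minimal capacity and extremal domains}, arXiv:1205.3811.

\end{thebibliography}

\end{document}
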